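\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\tPsi}{\widetilde\Psi}
\newcommand{\tphi}{\widetilde\phi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Scale-invariant thresholds in flocking hydrodynamics]{Scale-invariant critical thresholds in\\ multi-dimensional flocking hydrodynamics}
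\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{92D25, 35Q35, 76N10}
\keywords{flocking, alignment, critical thresholds, modulus of continuity, heavy tails.}

\begin{abstract}
We study the pressureless Euler system with Cucker--Smale alignment in dimension $n\ge2$. The available thresholds for general flows restrict the velocity variation to a size which vanishes as the flock grows. We replace this restriction by a scale-invariant one, by showing that heavy-tailed alignment propagates a density-dependent modulus of continuity. This leads to sub- and super-critical spectral thresholds which are asymptotically sharp. We then determine the order of the largest $\theta$ for which the single condition $|\nabla\bu_0|\le\theta\,\phi*\rho_0$ guarantees global regularity. For the influence function $\phi(r)=(1+r)^{-\alpha}$ it is comparable to $1-\alpha$ when $\alpha<1$, and it is zero when $\alpha\ge1$. Finally, we prove that the exact one-dimensional threshold has no multi-dimensional analogue: for non-constant $\phi$ in our class, no local condition on $\nabla\bu_0$ is both necessary and sufficient.
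\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the density $\rho(\bx,t)$ and velocity $\bu(\bx,t)$ of a flock governed by
\begin{subequations}\label{eq:main}
\begin{align}
\rho_t+\dv(\rho\bu)&=0,\qquad \bx\in\RR^n,\ t\ge0,\\
\bu_t+\bu\cdot\nabla\bu&=\int_{\RR^n}\phi(|\bx-\by|)\big(\bu(\by)-\bu(\bx)\big)\rho(\by)\,d\by .
\end{align}
\end{subequations}
This is the hydrodynamic form of the Cucker--Smale model \cite{CS}. The equations are posed on the whole space, vacuum included. We take $\bu_0\in C^1\cap W^{1,\infty}(\RR^n)$ and a compactly supported $\rho_0\in L^1_+(\RR^n)$ of mass $m>0$. The influence function $\phi\in C^1([0,\infty))$ is positive, non-increasing and Lipschitz, with $\phi(0)=1$. The examples to keep in mind are
\begin{equation}\label{eq:models}
\phi(r)=(1+r)^{-\alpha}\qquad\text{and}\qquad\phi(r)=(1+r^2)^{-\alpha/2},\qquad\alpha>0.
\end{equation}
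We write $h:=\phi*\rho$ for the local strength of alignment, $V_0$ for the diameter of $\bu_0(\supp\rho_0)$, and $\nabla_S\bu$ for the symmetric gradient.

Tadmor and Tan \cite{TT} showed that strong solutions of \eqref{eq:main} flock when $\int^\infty\phi=\infty$. They also found, for $n=1,2$, critical thresholds on the data which guarantee global regularity or force a breakdown. The later work on thresholds falls into three groups.

\textit{\#1. Exact thresholds.} For $n=1$, Carrillo, Choi, Tadmor and Tan \cite{CCTT} proved that the solution is global if and only if
\begin{equation}\label{eq:1D}
u_0'(x)+h_0(x)\ge0\qquad\text{for all }x.
\end{equation}
Lear and Shvydkoy \cite{LS} extended this to unidirectional flows, and Tan \cite{Tan} obtained sub-critical regions for radial flows. For $\phi\equiv1$ the exact criterion in every dimension is that $\nabla\bu_0$ has no real eigenvalue below $-m$, \cite{LT,CT}.

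\textit{\#2. Sub-critical data without symmetry.} He and Tadmor \cite{HT} improved the two-dimensional threshold of \cite{TT}, and Tadmor \cite{Tad} reached all dimensions. He proved global regularity when $h\ge c_*>0$, $\nabla_S\bu_0+h_0I\ge\frac12c_*I$ and
\begin{equation}\label{eq:small}
8m\|\phi'\|_\infty V_0<c_*^2 .
\end{equation}
A bound of the type \eqref{eq:small} is also assumed in \cite{HT}, where it is remarked that it can probably be improved but not removed altogether. Global solutions under a large-coupling condition were constructed in \cite{CCT}.

\textit{\#3. Super-critical data without symmetry.} Choi and Tadmor \cite{CT} proved breakdown in all dimensions under a compression stronger than $m\|\phi\|_\infty$, when the vorticity and $V_0$ are not too large. A gap remains between their condition and those in \#2.

Condition \eqref{eq:small} is severe for large flocks. Consider \eqref{eq:models} with $\alpha<1$, and a unit mass spread evenly over a ball of radius $S\gg1$. Then $h_0\sim S^{-\alpha}$ on the ball. The one-dimensional threshold \eqref{eq:1D} allows compressive velocities of size $S^{1-\alpha}$, while \eqref{eq:small} requires $V_0\lesssim S^{-2\alpha}$.

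We close this gap in scaling. Theorem \ref{thm:modulus} shows that the dynamics preserves a bound on $|\bu(\bx)-\bu(\by)|$ in terms of the mass with which $\bx$ and $\by$ both communicate. Our main result, theorem \ref{thm:main}, deduces sub- and super-critical thresholds which admit $V_0\sim S^{1-\alpha}$ in every dimension. Theorem \ref{thm:theta} addresses the pointwise condition $|\nabla\bu_0|\le\theta h_0$. It identifies the influence functions, among those with $r\phi(r)$ eventually monotone, for which some $\theta>0$ suffices, and it gives the order of the best $\theta$. One would like to go further, to an exact local criterion such as \eqref{eq:1D}. Theorem \ref{thm:no} shows that there is none.

The results are stated in section \ref{sec:results}. Section \ref{sec:modulus} constructs the modulus of continuity, section \ref{sec:regular} derives the thresholds, and section \ref{sec:breakdown} contains the examples of breakdown.

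\section{Statement of main results}\label{sec:results}

Let $T^*\in(0,\infty]$ be the lifespan of the strong (Lipschitz) solution; see section \ref{sec:general}. For a matrix $A$, $|A|$ is its operator norm and $\smin(A):=\min_{|\xi|=1}|A\xi|$. Set
\[
\Psi(r):=r\phi(r),\qquad\Phi(r):=\int_0^r\phi(s)\,ds.
\]

\subsection{A density-dependent modulus of continuity}
We use the following pointwise form of the heavy-tail condition: for some length $\ell>0$,
\begin{equation}\label{eq:H}\tag{H$_\ell$}
\Psi(r_1)\le\Psi(r_2)\qquad\text{whenever } r_1\le r_2\text{ and }r_2\ge\ell .
\end{equation}
It holds for every $\ell$ if $\Psi$ is non-decreasing, and for large $\ell$ if $\Psi$ is eventually non-decreasing and unbounded. It implies that $\int^\infty\phi=\infty$ and that
\[
\Lambda:=\sup_{r\ge0}\ \max\{r,\ell\}\frac{|\phi'(r)|}{\phi(r)}<\infty .
\]
The examples \eqref{eq:models} with $\alpha\le1$ satisfy \eqref{eq:H} with $\ell=1$ and $\Lambda\le\alpha$.

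\begin{defn}[Relative variation]
Let
\[
r(\bx,\by):=\max\{|\bx-\by|,\ell\},\qquad D(\bx,\by,\bz):=\max\{r(\bx,\by),|\bx-\bz|,|\by-\bz|\}.
\]
The \emph{shared communication} of $\bx$ and $\by$ and the \emph{relative variation} of $\bu$ are
\[
H(\bx,\by,t):=\int\phi\big(D(\bx,\by,\bz)\big)\rho(\bz,t)\,d\bz,\qquad
K(t):=\sup_{\bx,\by}\frac{|\bu(\bx,t)-\bu(\by,t)|}{r(\bx,\by)H(\bx,\by,t)} .
\]
\end{defn}

The number $K_0:=K(0)$ takes the place of $V_0$. It is dimensionless, and it compares the velocity variation with the alignment at each scale separately.

\begin{thm}[Propagation of the modulus]\label{thm:modulus}
Assume \eqref{eq:H}. The following hold for $0\le t<T^*$.
\begin{enumerate}
\item[(a)] If $K_0\le\frac1{200}$, then $K(t)\le8K_0$.
\item[(b)] If $r|\phi'(r)|\le\alpha\phi(r)$ for all $r$, with $\alpha<1$, and $K_0<\frac{1-\alpha}{1+2\alpha}$, then $K(t)\le K_0$.
\end{enumerate}
\end{thm}

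\subsection{Critical thresholds in any dimension}

\begin{thm}[Spectral thresholds]\label{thm:main}
Assume \eqref{eq:H} and let $0<\eps\le\frac17$. Suppose that case {\rm(a)} of theorem \ref{thm:modulus} holds with $8\Lambda K_0\le\eps$, or that case {\rm(b)} holds with $\Lambda K_0\le\eps$.
\begin{enumerate}
\item[(i)] If
\begin{equation}\label{eq:sub}
\smin\big(\nabla\bu_0(\bx)+\mu I\big)\ge3\eps\mu\qquad\text{for all }\bx\in\RR^n\text{ and }\mu\ge h_0(\bx),
\end{equation}
then $T^*=\infty$, the solution flocks, and
\[
\|\nabla\bu(\cdot,t)\|_{L^\infty(\RR^n)}\le\frac5\eps\max\Big\{m,\frac1t\Big\},\qquad t>0 .
\]
In particular, this is the case if $\nabla_S\bu_0\ge-(1-3\eps)h_0I$.
\item[(ii)] If for some $\bx$ and some $\mu_0>(1+\eps)h_0(\bx)$,
\[
\det\big(\nabla\bu_0(\bx)+\mu_0I\big)<0\quad\text{and}\quad\smin\big(\nabla\bu_0(\bx)+\mu_0I\big)\ge2\eps\mu_0,
\]
then $T^*\le1/(\mu_0-h_0(\bx))$.
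\end{enumerate}
\end{thm}

\begin{rem}
The two thresholds meet as $\eps\to0$. Fix a matrix $A=\nabla\bu_0(\bx)$ and a value $h_0(\bx)$. If $A$ has no eigenvalue in $(-\infty,-h_0(\bx)]$, then \eqref{eq:sub} holds at $\bx$ for small $\eps$. If $A$ has an eigenvalue of odd multiplicity in $(-\infty,-h_0(\bx))$, then the condition in (ii) holds for small $\eps$. No separate bound on the vorticity, the spectral gap or the expansion rate is needed.
\end{rem}

\begin{rem}
Consider \eqref{eq:models} with $\alpha\le1$, and any density of unit mass in the ball of radius $S\ge1$. Let $\bu_0(\bx)=cS^{1-\alpha}\bv(\bx/S)$ for a fixed $\bv\in C^1_c$. When $|\bx|\lesssim S$ we have $H_0(\bx,\by)\gtrsim(S+|\bx-\by|)^{-\alpha}$. Hence $K_0\lesssim c$ and $|\nabla\bu_0|\lesssim c\,h_0$, and (i) applies for small $c$ independent of $S$. For spread-out densities this exceeds the velocities allowed by \eqref{eq:small} by a factor of order $S^{1+\alpha}$.
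\end{rem}

\begin{rem}
If the hypotheses are imposed only on a set $\Omega\supset\supp\rho_0$, the proofs give the same bounds along the paths issuing from $\Omega$, for as long as the solution exists. The choice $\Omega=\supp\rho_0$ corresponds to the non-vacuum theorems of \cite{TT}.
\end{rem}

\subsection{The optimal pointwise threshold}
Let $\theta^*(\phi)$ be the supremum of all $\theta\ge0$ such that the condition
\begin{equation}\label{eq:theta}
|\nabla\bu_0(\bx)|\le\theta\,h_0(\bx)\qquad\text{for all }\bx\in\RR^n
\end{equation}
implies $T^*=\infty$. No restriction is placed here on $V_0$, on the mass, or on the size and shape of the flock. For $n=1$, \eqref{eq:1D} gives $\theta^*=1$ for every $\phi$. For $n\ge2$ the answer is governed by
\[
\fa(\phi):=\inf_{r>0}\frac{r\phi(r)}{\int_0^r\phi(s)\,ds}\in[0,1].
\]

\begin{thm}[Pointwise thresholds]\label{thm:theta}
Let $n\ge2$.
\begin{enumerate}
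\item[(i)] For every $\phi$ we have $\theta^*\le\min\{1,\sqrt{8\fa}\}$, and $\theta^*<1$ unless $\phi$ is constant.
\item[(ii)] If $r\phi(r)$ is eventually monotone, then $\theta^*>0$ if and only if $\fa>0$.
\item[(iii)] If $r\phi(r)$ is non-decreasing, then $\fa/800\le\theta^*\le C\fa$, with an absolute constant $C$.
\item[(iv)] For the examples \eqref{eq:models}, $\theta^*=0$ if $\alpha\ge1$. If $\alpha<1$, then
\[
\max\Big\{\frac{1-\alpha}{800},\,1-7\alpha\Big\}\le\theta^*\le\min\Big\{C(1-\alpha),\ \Big(\frac{2-\alpha}{1-\alpha}\Big)^{1-\alpha}-1\Big\}.
\]
\end{enumerate}
\end{thm}

The last expression equals $1-(2\log2-1)\alpha+O(\alpha^2)$. Thus the bounds have the right order at both ends: $\theta^*\asymp1-\alpha$ and $1-\theta^*\asymp\alpha$. At $\alpha=1$ the tail of $\phi$ diverges and theorem \ref{thm:main} applies, but no condition of the form \eqref{eq:theta} is sufficient.

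\subsection{There is no exact local threshold}
The natural candidates for a multi-dimensional version of \eqref{eq:1D} are the condition $\nabla_S\bu_0+h_0I\ge0$, and the absence of real eigenvalues of $\nabla\bu_0$ below $-h_0$. Neither is sufficient, and no other local condition is exact.

\begin{thm}[Failure of local criteria]\label{thm:no}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] Let $\phi$ be non-constant and satisfy \eqref{eq:H}. There are smooth data $(\rho_0,\bu_0)$ with $T^*<\infty$ and with the following property. For every $\bx_0\in\RR^n$ there is a smooth $\widetilde\bu_0$ such that $\nabla\widetilde\bu_0=\nabla\bu_0$ near $\bx_0$, and the solution with data $(\rho_0,\widetilde\bu_0)$ is global.
\item[(ii)] Let $\phi(r)\to0$ as $r\to\infty$. For every $\delta>0$ there are smooth data with $\nabla_S\bu_0\ge-\delta h_0I$ and $T^*<\infty$.
\end{enumerate}
\end{thm}

By (i), global regularity cannot be characterized by a condition on the germs of $\nabla\bu_0$, even one which depends on all of $\rho_0$. By (ii), the hypothesis on $K_0$ cannot be dropped from theorem \ref{thm:main}. In all our examples $\rho_0$ can be taken positive on any prescribed ball, so they do not rely on vacuum.

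\begin{rem}
We do not determine the exact value of $\theta^*$. When $r\phi(r)$ keeps oscillating, we prove only the necessity in theorem \ref{thm:theta}(ii). Our constants are not optimized, and theorem \ref{thm:main} does not literally contain the theorems of \cite{HT,Tad}, which also cover other influence functions. The Motsch--Tadmor normalization is not treated.
\end{rem}

\section{Alignment propagates a modulus of continuity}\label{sec:modulus}

\subsection{General considerations}\label{sec:general}
The particle paths solve
\begin{equation}\label{eq:lag}
\dot X(\xi)=U(\xi),\qquad\dot U(\xi)=\int\phi\big(|X(\xi)-X(\zeta)|\big)\big(U(\zeta)-U(\xi)\big)\,d\rho_0(\zeta),
\end{equation}
with $X(\xi,0)=\xi$ and $U(\xi,0)=\bu_0(\xi)$. Let $\rho_0$ be any compactly supported finite measure. By Picard iteration and the maximum principle, \eqref{eq:lag} has a unique global solution with $|U|\le\|\bu_0\|_\infty$; compare \cite[Theorem 1.1]{CCT}. By Gronwall's inequality, $X$ and $U$ are Lipschitz in $\xi$, locally uniformly in $t$.

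For $\rho_0\in L^1_+$, let $T^*$ be the supremum of the times up to which $X(\cdot,t)$ is a uniformly bi-Lipschitz map of $\RR^n$ onto itself. For $t<T^*$, the strong solution is $\rho=X_\#\rho_0$, $\bu=U\circ X^{-1}$. Since $\rho$ has no atoms, the force is $C^1$ in the position, and $\bu$ is $C^1$ in $\bx$. If $T^*<\infty$, then $\nabla\bu$ is unbounded as $t\uparrow T^*$. Indeed, otherwise $X(\cdot,T^*)$ would be bi-Lipschitz, and so would its small Lipschitz perturbations $X(\cdot,t)$, $t>T^*$.

Let $'$ denote the derivative along a path $\bx=X(\xi,t)$. The matrices $F=\nabla_\xi X$ and $M=\nabla\bu=F'F^{-1}$ satisfy
\begin{equation}\label{eq:F}
F''+hF'=RF,\qquad M'=-M^2-hM+R,
\end{equation}
where
\begin{equation}\label{eq:R}
R=\int\big(\bu(\bz)-\bu(\bx)\big)\otimes\nabla_\bx\phi(|\bx-\bz|)\,\rho(\bz)\,d\bz,\qquad h'=-\operatorname{tr}R .
\end{equation}

\subsection{Construction of the modulus}
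In case (b) of theorem \ref{thm:modulus} the modulus is $rH$ itself. In case (a) we need a comparable modulus with some concavity.

\begin{lem}\label{lem:concave}
Assume \eqref{eq:H}. Let $\tPsi$ be the least concave majorant of $\Psi$ on $[0,\infty)$, and let $\tphi(s):=\tPsi(s)/s$. Then $\tPsi$ is non-decreasing and $\tphi$ is non-increasing. For each $D\ge\ell$ we have $\phi(D)\le\tphi(D)\le2\phi(D)$, and $\tPsi$ has a supporting line at $D$ with slope in $[0,\phi(D)]$.
\end{lem}

\begin{proof}
Since $0\le\Psi(s)\le s$, the majorant exists, is non-negative and vanishes at $0$. Both monotonicity claims follow from concavity. Let $D\ge\ell$. We have $\Psi(s)\le\Psi(D)$ for $s\le D$, and $\Psi(s)\le s\phi(D)$ for $s\ge D$. Hence $\tPsi(s)\le\Psi(D)+s\phi(D)$, and $\tPsi(D)\le2\Psi(D)$.

Suppose that a supporting line at $D$ has slope larger than $\phi(D)$. The line $s\mapsto\tPsi(D)+\phi(D)(s-D)$ lies above it for $s\le D$, and lies above $s\phi(D)\ge\Psi(s)$ for $s\ge D$. This line therefore majorizes $\Psi$, hence $\tPsi$, and it is a supporting line too.
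\end{proof}

Define
\[
\Gamma(r,D):=\min\{r,\nu D\}\,\varphi(D),\qquad
(\nu,\varphi):=\begin{cases}(\frac14,\tphi)&\text{in case (a)},\\ (1,\phi)&\text{in case (b)},\end{cases}
\]
and
\[
\omega(\bx,\by):=\int\Gamma\big(r(\bx,\by),D(\bx,\by,\bz)\big)\rho(\bz)\,d\bz .
\]
The function $\omega$ is symmetric and positive. Since $D\ge r\ge\ell$,
\begin{equation}\label{eq:compare}
\tfrac14rH\le\omega\le2rH\quad\text{in case (a)},\qquad\omega=rH\quad\text{in case (b)}.
\end{equation}

The next lemma controls the effect of moving one endpoint. The constant $1$ in front of $|\bx-\bw|/r$ is essential. It comes from Ptolemy's inequality, used as in the study of relative metrics \cite{KM}.

\begin{lem}[Moving an endpoint]\label{lem:move}
Given $\bx,\by,\bz,\bw$, let $r=r(\bx,\by)$, $D=D(\bx,\by,\bz)$, $r_1=r(\bw,\by)$, $D_1=D(\bw,\by,\bz)$ and $a=|\bx-\bw|$. Then
\[
\Gamma(r_1,D_1)\le\Big(1+\frac ar\Big)\Gamma(r,D).
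\]
Consequently, $\omega(\bw,\by)\le(1+a/r)\,\omega(\bx,\by)$.
\end{lem}

\begin{proof}
Put $\lambda=1+a/r$. Clearly $r_1\le r+a=\lambda r$ and $D_1\le D+a\le\lambda D$. We claim that also
\begin{equation}\label{eq:ptolemy}
r_1D\le(r+a)D_1 .
\end{equation}
If $D=r$, this follows from $r_1\le D_1$. If $D=|\by-\bz|$, it follows from $D\le D_1$. Let $D=|\bx-\bz|$. If $r_1=\ell$, then $r_1D\le\ell(D_1+a)\le rD_1+aD_1$. Otherwise Ptolemy's inequality gives
\[
r_1D=|\bw-\by||\bx-\bz|\le|\bx-\by||\bw-\bz|+|\bx-\bw||\by-\bz|\le(r+a)D_1 .
\]
This proves \eqref{eq:ptolemy}.

If $D_1\ge D$, the lemma follows from $\varphi(D_1)\le\varphi(D)$, $r_1\le\lambda r$ and $D_1\le\lambda D$. If $D_1<D$, write $\Gamma=\min\{r/D,\nu\}\,D\varphi(D)$, and use \eqref{eq:ptolemy} and the fact that $s\varphi(s)$ is non-decreasing for $s\ge\ell$.
\end{proof}

\subsection{Proof of theorem \ref{thm:modulus}}
We use a first-contact argument of the kind introduced by Kiselev, Nazarov and Volberg \cite{KNV}, with a modulus that moves with the density. In step 1 the force is split according to the smaller of the two weights, as in the flocking estimates of \cite{MT,TT}.

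Fix $\kappa\in(4K_0,\frac1{48})$ in case (a), and $\kappa\in(K_0,\frac{1-\alpha}{1+2\alpha})$ in case (b). Fix a compact set $\Omega\supset\supp\rho_0$. We show that
\begin{equation}\label{eq:barrier}
|\bu(\bx)-\bu(\by)|<\kappa\,\omega(\bx,\by)\qquad\text{for all }\bx,\by\in X(\Omega,t),\ t<T^* .
\end{equation}
Since $\Omega$ and $\kappa$ are arbitrary, the theorem then follows from \eqref{eq:compare}.

The inequality \eqref{eq:barrier} holds at $t=0$. If it fails, there is a first time $t_0>0$ at which equality holds for some pair $\bx,\by$. At that time the non-strict inequality holds for all pairs. We follow the two paths through $\bx$ and $\by$, and abbreviate
\[
\bv=\bu(\bx)-\bu(\by),\quad r=r(\bx,\by),\quad\omega=\omega(\bx,\by),\quad D_\bz=D(\bx,\by,\bz),\quad\Gamma_\bz=\Gamma(r,D_\bz).
\]
All quantities are evaluated at $t_0$.

\smallskip
\emph{Step 1: the alignment force.} Let $f=\bu\cdot\bv/|\bv|$. Then
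\[
|\bv|'=\int\Big[\phi(|\bx-\bw|)\big(f(\bw)-f(\bx)\big)-\phi(|\by-\bw|)\big(f(\bw)-f(\by)\big)\Big]\rho(\bw)\,d\bw .
\]
For each $\bw$, let $a\le b$ be its distances to $\bx$ and $\by$, in increasing order. The integrand is unchanged when $\bx$ and $\by$ are exchanged and $f$ is replaced by $-f$. So in estimating it for a given $\bw$ we may assume $a=|\bx-\bw|$. It then equals
\[
-\phi(b)\kappa\omega+\big(\phi(a)-\phi(b)\big)\big(f(\bw)-f(\bx)\big).
\]
Moreover, $f(\bw)-f(\bx)=f(\bw)-f(\by)-\kappa\omega\le\kappa\big(\omega(\bw,\by)-\omega\big)$. With $\Gamma_\bz^\bw:=\Gamma\big(r(\bw,\by),D(\bw,\by,\bz)\big)$, we obtain
\begin{equation}\label{eq:G}
\begin{gathered}
|\bv|'\le-\kappa\iint G(\bw,\bz)\rho(\bw)\rho(\bz)\,d\bw\,d\bz,\\
G(\bw,\bz):=\phi(b)\Gamma_\bz-\big(\phi(a)-\phi(b)\big)\big(\Gamma^\bw_\bz-\Gamma_\bz\big).
\end{gathered}
\end{equation}
Set
\[
\beta:=\frac{a\big(\phi(a)-\phi(b)\big)}{r\phi(b)}\ge0 .
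\]
Since $b\le a+r$ and $a+r\ge\ell$, \eqref{eq:H} gives $a\phi(a)\le(a+r)\phi(a+r)\le(a+r)\phi(b)$. Thus $\beta\le1$. For any $\gamma\ge0$,
\begin{equation}\label{eq:gamma}
\Gamma^\bw_\bz\le\Big(1+\gamma\frac ar\Big)\Gamma_\bz\quad\Longrightarrow\quad G(\bw,\bz)\ge(1-\beta\gamma)\,\phi(b)\,\Gamma_\bz .
\end{equation}
By lemma \ref{lem:move} we may always take $\gamma=1$, so $G\ge0$.

\smallskip
\emph{Step 2: the gain in case} (b). Here $\phi(a)\le(b/a)^\alpha\phi(b)\le\big(1+\alpha\frac{b-a}a\big)\phi(b)$ for $a>0$, so $\beta\le\alpha$. Also $\phi(b)\ge\phi(D_\bw)$. Hence
\begin{equation}\label{eq:gainb}
|\bv|'\le-(1-\alpha)\kappa\,\omega^2/r .
\end{equation}

\emph{Step 3: the gain in case} (a). Now $\beta$ may equal $1$, and the gain comes from the symmetry of the double integral. Call $\bz$ \emph{near} if $D_\bz\le4r$, and \emph{far} otherwise. We show that one can take $\beta\gamma\le\frac12$ in two situations.

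First, let $\bw$ and $\bz$ be near, with $D_\bw\le D_\bz$. Let $c_0+c_1s$ be the supporting line of $\tPsi$ at $D_\bz$ from lemma \ref{lem:concave}. Since $b\le D_\bw\le D_\bz$, we have $c_1\le\phi(D_\bz)\le\phi(b)$. The line lies above $\Psi$ at $s=a$, so
\[
c_0\ge a\phi(a)-a\phi(b)=\beta r\phi(b)\ge\beta rc_1 .
\]
Therefore $4\Gamma_\bz=\tPsi(D_\bz)=c_0+c_1D_\bz\ge(1+\beta)c_1r$. On the other hand,
\[
4\Gamma_\bz^\bw\le\tPsi(D_\bz+a)\le4\Gamma_\bz+c_1a .
\]
So \eqref{eq:gamma} applies with $\gamma=1/(1+\beta)$, and $\beta\gamma\le\frac12$.

Second, let $\bw$ and $\bz$ be far, with $D_\bz\le D_\bw$. Then $D_\bw=b$ and $|\by-\bz|\le b$, so $D(\bw,\by,\bz)\le2b$. Since $\Gamma_\bz=r\tphi(D_\bz)\ge r\tphi(b)$,
\[
\Gamma^\bw_\bz\le\tfrac14\tPsi(2b)\le\tfrac12b\,\tphi(b)\le\frac b{2r}\Gamma_\bz\le\Big(1+\frac a{2r}\Big)\Gamma_\bz .
\]
So \eqref{eq:gamma} applies with $\gamma=\frac12$.

We also have $\phi(b)\ge\phi(D_\bw)\ge\Gamma_\bw/(2r)$. In both situations, then, $G(\bw,\bz)\ge\Gamma_\bw\Gamma_\bz/(4r)$. If two points are both near or both far, one of their two orderings is covered. Split $\omega=\omega_{\rm near}+\omega_{\rm far}$ according to the position of $\bz$. Since $G\ge0$ everywhere, \eqref{eq:G} yields
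\begin{equation}\label{eq:gaina}
|\bv|'\le-\frac{\kappa}{8r}\big(\omega_{\rm near}^2+\omega_{\rm far}^2\big)\le-\frac{\kappa\,\omega^2}{16\,r}.
\end{equation}

\emph{Step 4: the motion of the modulus.} In Lagrangian variables $\omega$ is an integral against the fixed measure $\rho_0$, so we let $\bz$ move along its path. The quantities $r$, $D_\bz$ and $\omega$ are Lipschitz in time, and the bounds below refer to their Dini derivatives at $t_0$.

We have $|r'|\le|\bv|=\kappa\omega$. By lemma \ref{lem:move}, for $\bz\in\supp\rho$,
\[
|\bu(\bz)-\bu(\bx)|\le\kappa\,\omega(\bz,\bx)\le\kappa\Big(1+\frac{|\bz-\by|}r\Big)\omega\le\frac{2\kappa\omega}rD_\bz .
\]
The same bound holds for $|\bu(\bz)-\bu(\by)|$ and for $|\bv|$. Thus $|(\log r)'|\le\kappa\omega/r$ and $|(\log D_\bz)'|\le2\kappa\omega/r$.

The function $\log\Gamma$ is $1$-Lipschitz in $\log r$. It is $1$-Lipschitz in $\log D$ in case (a), where $\Gamma=\min\{r\tphi(D),\frac14\tPsi(D)\}$, and $\alpha$-Lipschitz in $\log D$ in case (b). Integrating in $\bz$,
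\[
|\omega'|\le3\kappa\,\omega^2/r\quad\text{in case (a)},\qquad|\omega'|\le(1+2\alpha)\kappa\,\omega^2/r\quad\text{in case (b)}.
\]
Combine this with \eqref{eq:gaina} or \eqref{eq:gainb}. By the choice of $\kappa$, all Dini derivatives of $|\bv|-\kappa\omega$ at $t_0$ are negative. This is impossible, because $|\bv|-\kappa\omega$ is negative before $t_0$ and vanishes at $t_0$. \qed

\section{Global regularity and the spectral thresholds}\label{sec:regular}

\subsection{Dynamics of the resolvent}
Assume the hypotheses of theorem \ref{thm:main}. Since $H(\bx,\bz)\le h(\bx)$, theorem \ref{thm:modulus} gives
\[
|\phi'(|\bx-\bz|)|\,|\bu(\bz)-\bu(\bx)|\le|\phi'(|\bx-\bz|)|\,r(\bx,\bz)\,K(t)\,h(\bx)\le\eps\,\phi(|\bx-\bz|)\,h(\bx).
\]
By \eqref{eq:R}, along every path, in the vacuum or not,
\begin{equation}\label{eq:Rbound}
|R|\le\eps h^2,\qquad|h'|\le\eps h^2 .
\end{equation}
This is the only consequence of theorem \ref{thm:modulus} that we use.

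In the spectral dynamics of \cite{LT} one follows the eigenvalues of $M$. As noted in \cite{HT}, they may be badly conditioned with respect to $R$. We follow the resolvent instead, at a point $-\mu$ which moves like an eigenvalue of the unperturbed equation.

\begin{lem}\label{lem:resolvent}
Let $\mu$ solve $\mu'=\mu^2-h\mu$ along a path on $[0,T)$, $T\le T^*$, and suppose $\mu\ge(1-\eps)h$ there. If $\smin(M+\mu I)\ge2\eps\mu$ at $t=0$, then the same holds on $[0,T)$.
\end{lem}

\begin{proof}
By \eqref{eq:F}, the matrix $E=M+\mu I$ satisfies $E'=-E\big(E+(h-2\mu)I\big)+R$. As long as $E$ is invertible, $B:=\mu E^{-1}$ therefore satisfies
\[
B'=\mu(I-B)-\mu^{-1}BRB .
\]
By \eqref{eq:Rbound}, the upper right derivative of $|B|$ is at most
\[
\mu\Big(1-|B|+\frac{\eps}{(1-\eps)^2}|B|^2\Big).
\]
At $|B|=1/(2\eps)$ the bracket equals $\frac1{4\eps}\big(4\eps-2+(1-\eps)^{-2}\big)$, which is negative for $\eps\le\frac17$. Hence the bound $|B|\le1/(2\eps)$ persists, and $E$ remains invertible.
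\end{proof}

\subsection{Proof of theorem \ref{thm:main}}
(i) Fix a path and a time $0<T<T^*$. Let
\[
g(t):=\int_t^T\exp\Big(-\int_t^sh\Big)ds,\qquad\text{so that}\quad g'=hg-1,\quad g(T)=0 .
\]
Then $\mu:=1/g$ solves $\mu'=\mu^2-h\mu$ on $[0,T)$. By \eqref{eq:Rbound}, $(hg)'\ge h\big((1-\eps)hg-1\big)$. If $hg$ ever exceeded $1/(1-\eps)$, it would keep increasing, contrary to $g(T)=0$. Thus $\mu\ge(1-\eps)h$.

If $\mu(0)\ge h_0$, then \eqref{eq:sub} applies at $\mu(0)$. Otherwise we apply it at $h_0$ and get $\smin(\nabla\bu_0+\mu(0)I)\ge3\eps h_0-\eps h_0\ge2\eps\mu(0)$. In either case lemma \ref{lem:resolvent} shows that $B=(I+gM)^{-1}$ satisfies $|B|\le1/(2\eps)$ on $[0,T]$.

Let $\by(t)$ solve $\by'=M\by$, with $\by(T)$ an arbitrary unit vector. By \eqref{eq:F}, $\by''+h\by'=R\by$. The vector $\bp:=\by+g\by'$ satisfies
\[
\by=B\bp,\qquad\bp'=gR\by=gRB\bp,\qquad\bp(T)=\by(T).
\]
Here $|gRB|\le\frac12gh^2\le h\le m$. Let $\tau=\min\{T,1/m\}$. On $[T-\tau,T]$ we get $|\bp|\le e$ and $|\by|\le e/(2\eps)$. Also $g(T-\tau)\ge\tau/e$, so
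\[
|\by'(T-\tau)|=\frac{|\bp-\by|}{g}(T-\tau)\le\frac{e^2}\tau\Big(1+\frac1{2\eps}\Big).
\]
Integrating $\by''+h\by'=R\by$ over $[T-\tau,T]$, we find
\[
|M(T)\by(T)|=|\by'(T)|\le\frac{e^2}\tau\Big(1+\frac1{2\eps}\Big)+\frac{e\,m^2\tau}2\le\frac5{\eps\tau}.
\]
This is the asserted bound on $\nabla\bu$, and it implies $T^*=\infty$. Flocking follows from \cite[Theorem 2.1]{TT}: when $\int^\infty\phi=\infty$, the support of a global strong solution has bounded diameter, and the velocity diameter on it decays exponentially.

Finally, if $\nabla_S\bu_0\ge-(1-3\eps)h_0I$, then $\langle(\nabla\bu_0+\mu I)\xi,\xi\rangle\ge3\eps\mu$ for $|\xi|=1$ and $\mu\ge h_0$. This gives \eqref{eq:sub}.

(ii) Suppose $T^*>1/(\mu_0-h_0)$. Solve $\mu'=\mu^2-h\mu$, $\mu(0)=\mu_0$, along the path from $\bx$. The ratio $k=\mu/h$ satisfies $k'\ge hk(k-1-\eps)$, so it increases. Hence $\mu'\ge(1-h_0/\mu_0)\mu^2$, and $\mu\to\infty$ at a time $T\le1/(\mu_0-h_0)$. By lemma \ref{lem:resolvent}, $\det(M+\mu I)$ does not vanish on $[0,T)$, so it stays negative. But $M$ is bounded on $[0,T]$, so this determinant is positive near $T$, a contradiction. \qed

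\subsection{Lower bounds in theorem \ref{thm:theta}}\label{sec:lower}
We first convert \eqref{eq:theta} into a bound on $K_0$. The average $\bar\phi(s):=\Phi(s)/s$ is non-increasing, and $\bar\phi\ge\phi$. With $r=r(\bx,\by)$ and $D=D(\bx,\by,\bz)$, we claim that
\[
\int_{[\bx,\by]}\phi(|\bw-\bz|)\,|d\bw|\le r\,\bar\phi(D/4).
\]
If $D\ge2r$, the segment is at distance at least $D/2$ from $\bz$, and the claim follows. If $D<2r$, the integral is at most $\int_{-r/2}^{r/2}\phi(|s|)\,ds=r\bar\phi(r/2)\le r\bar\phi(D/4)$.

Now $\bar\phi(D/4)\le4\bar\phi(D)\le4\phi(D)/\fa$. If $r|\phi'|\le\alpha\phi$ with $\alpha<1$, then $\phi(s)\le(D/s)^\alpha\phi(D)$ for $s\le D$, so $\bar\phi(D/4)\le4^\alpha\phi(D)/(1-\alpha)$. Integrating \eqref{eq:theta} along $[\bx,\by]$ we get, for any $\ell$,
\begin{equation}\label{eq:K0}
K_0\le\frac{4\theta}{\fa},\qquad\text{respectively}\qquad K_0\le\frac{4^\alpha\theta}{1-\alpha}.
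\end{equation}
Note also that \eqref{eq:theta} implies \eqref{eq:sub} when $\theta\le1-3\eps$.

For (ii), suppose $\fa>0$. From $\Psi\ge\fa\Phi$ we get $\phi(r)\ge\fa\Phi(1)/r$ for $r\ge1$. Hence $\Phi\to\infty$, and then $\Psi\to\infty$. As $\Psi$ is eventually monotone, \eqref{eq:H} holds for large $\ell$. By \eqref{eq:K0}, theorem \ref{thm:main} applies with $\eps=\frac17$ once $\theta$ is small.

For (iii), we may assume $\fa>0$. Choose $\ell$ so small that $\ell\|\phi'\|_\infty\le\phi(\ell)$. Then $\Lambda\le1$. For $\theta=\fa/800$ we have $K_0\le\frac1{200}$, and theorem \ref{thm:main} applies with $\eps=\frac1{25}$.

For (iv), the examples \eqref{eq:models} have $\fa=\max\{1-\alpha,0\}$, so (iii) gives the first lower bound. Let $\alpha<\frac17$, $\theta=1-7\alpha$ and $\ell=1$. Since
\[
\frac{(1-\alpha)^2}{4^\alpha(1+2\alpha)}\ge1-(4+\log4)\alpha>\theta,
\]
\eqref{eq:K0} gives $K_0<\frac{1-\alpha}{1+2\alpha}$. Theorem \ref{thm:main} applies in case (b), with $\eps=\alpha$.

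\section{Finite-time breakdown and the limits of local thresholds}\label{sec:breakdown}

\subsection{General considerations}
As in \cite{CT}, we detect breakdown through the Jacobian of the flow. We compute with point masses and then smooth them out.

Let $\rho_0$ be a finite sum of point masses and let $\bu_0$ be smooth. Consider a path $X(\xi,t)$ of \eqref{eq:lag} which does not meet the masses during $[0,T]$. Define $h$ and $R$ along it by the same integrals as before. Let $F$ solve $F''+hF'=RF$ with $F(0)=I$ and $F'(0)=\nabla\bu_0(\xi)$. We call the path \emph{focusing} if $\det F(T)<0$ for some such $T$.

\begin{lem}\label{lem:smooth}
Suppose that $(\rho_0,\bu_0)$ has a focusing path. Let $\rho_0^k$ be smooth densities, supported in a fixed ball, which converge weakly to $\rho_0$. Then $T^*<\infty$ for the data $(\rho_0^k,\bu_0)$, for all large $k$.
\end{lem}

\begin{proof}
Enlarge the ball so that it contains $\xi$. The integrand of \eqref{eq:lag}, evaluated on the limiting solution, is bounded and uniformly Lipschitz in $\zeta$ on $[0,T]$. Its integral against $\rho_0^k-\rho_0$ therefore tends to zero uniformly. By Gronwall's inequality, $(X^k,U^k)\to(X,U)$ uniformly on the ball, for $t\le T$.

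The function $\nabla_\bx\phi(|\bx|)$ is bounded, and continuous for $\bx\ne0$. Hence $h^k\to h$ and $R^k\to R$ boundedly along the path, and $F^k(T)\to F(T)$. If the $k$th strong solution existed beyond $T$, we would have $\det F^k(T)=\det\nabla_\xi X^k>0$.
\end{proof}

Since $\phi*\rho_0^k\to\phi*\rho_0$ locally uniformly, strict inequalities between $\nabla\bu_0$ and $h_0$ on a compact set survive the smoothing. The $\rho_0^k$ may be chosen positive on any prescribed ball.

We also use logarithmic cutoffs. For any $\delta_1,\delta_2>0$ there is a smooth $\chi:\RR^n\to[0,1]$ with
\begin{equation}\label{eq:cutoff}
\chi=1\text{ near }0,\qquad\supp\chi\subset\{|\bx|<\delta_2\},\qquad|\bx||\nabla\chi(\bx)|\le\delta_1 .
\end{equation}

\subsection{Escape from a single mass}
A particle which leaves the flock loses the alignment that was damping its compression. In one dimension this loss is exactly compensated by $R$, which is the mechanism behind \eqref{eq:1D}. There is no such compensation in the transversal direction.

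\begin{lem}\label{lem:one}
Let $\rho_0$ be a unit mass at the origin and let $r,V,\lambda>0$. Suppose that $\bu_0(0)=0$, $\bu_0(r\be_1)=V\be_1$ and $\nabla\bu_0(r\be_1)=-\lambda\,\be_2\otimes\be_2$. If
\begin{equation}\label{eq:escape}
\int_r^{r+V/\lambda}\phi(s)\,ds<V,
\end{equation}
then the path from $r\be_1$ is focusing.
\end{lem}

\begin{proof}
The mass stays at rest. The path is $q(t)\be_1$, with $q''=-\phi(q)q'$, that is, $q'=V-\int_r^q\phi$. By \eqref{eq:escape}, $q$ exceeds $r+V/\lambda$ in finite time.

Along the path $h=\phi(q)$ and $R=-h'\,\be_1\otimes\be_1$, so $F$ is diagonal. The first entry satisfies $F_{11}'+hF_{11}=\phi(r)$ and stays positive. The second satisfies the same linear equation as $q$, so $F_{22}=1-\lambda(q-r)/V$, which becomes negative. The other diagonal entries equal $1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:theta}{\rm(i)}]
Let $L(r):=\Phi(r)/\phi(r)$. We claim that
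\begin{equation}\label{eq:upper}
\theta^*\le\frac1{\Phi(r)}\int_r^{r+L(r)}\phi(s)\,ds\qquad\text{for every }r>0 .
\end{equation}
Let $\theta_2>\theta_1$ both exceed the right-hand side. Put $V=\theta_1\Phi(r)$ and $\lambda=\theta_1\phi(r)$, so that \eqref{eq:escape} holds. Choose a smooth $f$ with $0\le f'\le\theta_2\phi$, which vanishes near $0$ and equals $V$ near $[r,\infty)$. Set
\begin{equation}\label{eq:datum}
\bu_0(\bx)=f(|\bx|)\,\be_1-\lambda x_2\,\chi(\bx-r\be_1)\,\be_2 .
\end{equation}
For small $\delta_1,\delta_2$ in \eqref{eq:cutoff}, the gradients of the two terms have disjoint compact supports, and $|\nabla\bu_0(\bx)|\le\theta_2\phi(|\bx|)$. Lemmas \ref{lem:one} and \ref{lem:smooth} give $\theta^*\le\theta_2$, which proves \eqref{eq:upper}.

The right-hand side of \eqref{eq:upper} is at most $1$, and it is less than $1$ if $\phi'(r)<0$. Next, suppose $\theta:=\theta^*>0$, and let $s=r+\frac\theta2L(r)$. By \eqref{eq:upper},
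\[
\theta\Phi(r)\le\tfrac\theta2\Phi(r)+L(r)\phi(s),\qquad\text{that is,}\qquad\phi(s)\ge\tfrac\theta2\phi(r).
\]
Also $\Phi(s)\le2\Phi(r)$. Hence $L(s)\le4L(r)/\theta\le8s/\theta^2$. As $r$ ranges over $(0,\infty)$, so does $s$. Therefore $\fa=\inf_s s/L(s)\ge\theta^2/8$.
\end{proof}

Together with section \ref{sec:lower}, this proves part (ii) of theorem \ref{thm:theta}, and part (iv) for $\alpha\ge1$. For $\alpha<1$, letting $r\to\infty$ in \eqref{eq:upper} gives the explicit upper bound in (iv). It remains to prove that $\theta^*\le C\fa$ in (iii).

\subsection{Focusing by two masses}
As $\alpha\to1$, the bound \eqref{eq:upper} has order $\fa\log(1/\fa)$. To remove the logarithm we use two masses which approach a particle at rest and fly apart. The particle is compressed during the approach, and is then left with too little alignment to stop the compression.

The substitution $\phi\mapsto c\,\phi(\lambda\,\cdot)$ amounts to a rescaling of mass and space, and changes neither $\theta^*$ nor $\fa$. In this subsection we therefore drop the normalization $\phi(0)=1$.

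\begin{lem}\label{lem:two}
There is an absolute constant $\eta\in(0,\frac12)$ with the following property. Let $\Psi$ be non-decreasing, with $1-\eta\le\Psi\le1$ on $[1,\eta^{-2}]$. Let $\rho_0$ consist of two masses $\eta/2$ at $\pm\be_2$. Suppose that $\bu_0(\pm\be_2)=-\be_1\pm2\be_2$ and that $\bu_0$ vanishes near $-\be_1$. Then the path from $-\be_1$ is focusing.
\end{lem}

\begin{proof}
By symmetry, the positions of the masses relative to the path are $q\be_1\pm p\be_2$. With $\varrho=\sqrt{p^2+q^2}$ and $h=\eta\phi(\varrho)$,
\[
p''=-\eta\phi(2p)p',\qquad q''=-hq',\qquad(p,p',q,q')|_{t=0}=(1,2,1,-1).
\]
In particular $\varrho\ge p\ge1$. By \eqref{eq:R},
\[
R=\eta\frac{|\phi'(\varrho)|}{\varrho}\diag(qq',pp',0,\dots,0).
\]
Since $F'(0)=0$, the matrix $F$ is diagonal. We have $F_{22}\ge1$ because $R_{22}\ge0$, and $F_{ii}=1$ for $i\ge3$. It suffices to show that $F_{11}$ becomes negative. Let
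\[
j(t):=\frac{t-1}{(2+2t+5t^2)^{3/2}},\qquad J:=\int_0^\infty j\,dt=\Big[\frac{-(1+2t)}{3\sqrt{2+2t+5t^2}}\Big]_0^\infty=\frac1{3\sqrt2}-\frac2{3\sqrt5}<0,
\]
and let $T=2/(|J|\eta)$. We let $\eta\to0$; all error terms are uniform in $\phi$ and in $t\in[0,T]$.

For small $\eta$, both $2p$ and $\varrho$ stay in $[1,\eta^{-2}]$. As long as $p'\ge1$, we have $p\ge1+t$, so that $\eta\phi(2p)$ and $h$ are at most $\eta/(1+t)$. Then $p'/2$ and $-q'$ lie between $(1+T)^{-\eta}=1-o(1)$ and $1$. By continuity this holds on all of $[0,T]$. Consequently
\[
p'=2+o(1),\qquad q'=-1+o(1),\qquad\int_0^Th=o(1),\qquad\varrho\varrho'=1+5t+o(1+t).
\]
In particular, $\varrho'$ is bounded below by a positive absolute constant.

Since $|\phi'(\varrho)|=\Psi(\varrho)/\varrho^2-\Psi'(\varrho)/\varrho$,
\[
\frac{R_{11}}\eta=\Psi(\varrho)\frac{qq'}{\varrho^3}-\Psi'(\varrho)\frac{qq'}{\varrho^2}.
\]
The first term is bounded by $(1+t)^{-2}$ and tends to $j(t)$ pointwise. The second has $L^1(0,T)$ norm at most $C\int_1^{\eta^{-2}}\Psi'\le C\eta$. Hence $\|R_{11}/\eta-j\|_{L^1(0,T)}\to0$.

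By Duhamel's formula,
\begin{gather*}
F_{11}(t)=1+\int_0^tk(t,s)R_{11}(s)F_{11}(s)\,ds,\\
k(t,s)=\int_s^t\exp\Big(-\int_s^{t'}h\Big)dt'=(1+o(1))(t-s).
\end{gather*}
Since $T\|R_{11}\|_{L^1}\le C$, Gronwall's inequality gives $|F_{11}|\le C$, and then $|F_{11}(t)-1|\le C\eta t$. By dominated convergence,
\[
F_{11}(T)=1+\int_0^T(1+o(1))\Big(\frac2{|J|}-\eta s\Big)\frac{R_{11}(s)}\eta F_{11}(s)\,ds\longrightarrow1+\frac{2J}{|J|}=-1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in theorem \ref{thm:theta}{\rm(iii)}]
Take $\eta$ from lemma \ref{lem:two} and let $N=\eta^{-2}$. By part (i), we may assume $0<\fa\le\eta/(1+\log N)$. Choose $r$ with $\Phi(r)\ge(\fa^{-1}-1)\Psi(r)$, and rescale so that $r=N$ and $\Psi(N)=1$. Since $\Psi\le1$ on $[1,N]$,
\[
\Phi(1)\ge\fa^{-1}-1-\log N\ge(1-\eta)/\fa,\qquad\Psi(1)\ge\fa\Phi(1)\ge1-\eta .
\]
Thus $\Psi$ satisfies the hypothesis of lemma \ref{lem:two}.

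Choose a smooth $f$ with $|f'|\le2\phi/\Phi(1)$, which equals $1$ near $0$ and vanishes near $[1,\infty)$. Set
\[
\bu_0(\bx)=\sum_\pm f(|\bx\mp\be_2|)\,(-\be_1\pm2\be_2).
\]
The two terms have disjoint supports, and both vanish near $-\be_1$. With $\rho_0$ as in lemma \ref{lem:two}, we have $h_0(\bx)\ge\frac\eta2\phi(|\bx\mp\be_2|)$. Therefore
\[
|\nabla\bu_0|\le\frac{4\sqrt5}{\eta\,\Phi(1)}h_0<\frac{18\,\fa}\eta h_0 .
\]
Lemmas \ref{lem:two} and \ref{lem:smooth} give $\theta^*\le18\fa/\eta$.
\end{proof}

\subsection{Proof of theorem \ref{thm:no}}
(i) Since $\phi$ is not constant, the data \eqref{eq:datum} and lemma \ref{lem:smooth} provide smooth $(\rho_0,\bu_0)$ with $T^*<\infty$ which satisfy \eqref{eq:theta} for some $\theta<1$. Fix $\theta_1\in(\theta,1)$ and $\eps=\min\{\frac17,\frac{1-\theta_1}3\}$. Given $\bx_0$, let
\[
\widetilde\bu_0(\bx)=\chi(\bx-\bx_0)\big(\bu_0(\bx)-\bu_0(\bx_0)\big),
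\]
with $\chi$ as in \eqref{eq:cutoff} and $\delta_2\le1$. Then $\nabla\widetilde\bu_0=\nabla\bu_0$ near $\bx_0$. On the support of $\widetilde\bu_0$ we have $|\nabla\widetilde\bu_0|\le\theta h_0+\delta_1\|\nabla\bu_0\|_\infty$. So for small $\delta_1$, $|\nabla\widetilde\bu_0|\le\theta_1h_0$ everywhere, and \eqref{eq:sub} holds.

There is a constant $c$ such that $D(\bx,\by,\bz)\le r(\bx,\by)+c$ whenever $|\bx-\bx_0|\le1$ and $\bz\in\supp\rho_0$. For such $\bx$ and all $\by$, \eqref{eq:H} gives
\[
rH_0\ge m\,r\,\phi(r+c)\ge\frac{m\,\ell\,\Psi(\ell)}{\ell+c}.
\]
Since $|\widetilde\bu_0|\le\delta_2\|\nabla\bu_0\|_\infty$, the relative variation of $\widetilde\bu_0$ is $O(\delta_2)$. For small $\delta_2$, theorem \ref{thm:main}(i) shows that the solution with data $(\rho_0,\widetilde\bu_0)$ is global.

(ii) Take $r=1$ and $\lambda=\frac12\delta\phi(1)$. Since $\phi\to0$, we have $V^{-1}\int_1^{1+V/\lambda}\phi\to0$ as $V\to\infty$. So \eqref{eq:escape} holds for large $V$. Let $f$ be smooth, bounded and non-decreasing on $\RR$, with $f=0$ near $0$ and $f=V$ near $1$. Set
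\[
\bu_0(\bx)=f(x_1)\,\be_1-\lambda x_2\,\chi(\bx-\be_1)\,\be_2 .
\]
The first term has a non-negative symmetric gradient. For small $\delta_1,\delta_2$, the gradient of the second is compactly supported and bounded by $\frac34\delta\phi(|\bx|)$. Lemmas \ref{lem:one} and \ref{lem:smooth} complete the proof. \qed

\end{document}
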